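\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\db}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Extension from singular hypersurfaces]{Extension of holomorphic functions from singular hypersurfaces of strictly pseudoconvex domains: a proof without residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a strictly pseudoconvex domain and $X$ a complex hypersurface defined near $\overline D$. Alexandre and Mazzilli gave sufficient conditions for a holomorphic function on $X\cap D$ to have a holomorphic extension in $L^q(D)$, $1\le q<\infty$, or in $BMO(D)$. We give a short proof of their theorem, in which an inequality in one complex variable replaces the residue currents. The proof needs no assumption on the singularities of $X$ or on the way $X$ meets the boundary of $D$.
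\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a strictly pseudoconvex domain and let $X$ be a complex hypersurface which meets it. Which holomorphic functions on $X\cap D$ are restrictions of holomorphic functions belonging to $L^q(D)$ or to $BMO(D)$? Cartan's theorem B always provides an extension, but it says nothing about its size.

For smooth $X$, bounded extensions were obtained by Henkin \cite{Hen} and Amar \cite{Ama}, and extensions in Hardy classes by Cumenge \cite{Cum}. For $L^2$ extensions one has the theorem of Ohsawa and Takegoshi \cite{OT}. More recently Andersson \cite{And2} proved $L^q$ estimates for non-reduced spaces whose underlying set is smooth and transverse to the boundary.

Singularities change the problem: Diederich and Mazzilli \cite{DM} found a bounded holomorphic function on a hypersurface of the ball with no $L^2$ extension. Alexandre and Mazzilli showed that a good holomorphic extension exists as soon as a suitable smooth one does, first for strictly convex domains of $\cc^2$ in \cite{AM1}, then for strictly pseudoconvex domains of $\cc^n$ in \cite{AM2}. In \cite{AM2}, $X$ is assumed to be transverse to the boundary and irreducible at boundary points. At its singular boundary points, the singular locus must be smooth and the fourth Whitney cone must have dimension $n-1$. Our aim is a simpler proof of the main theorem of \cite{AM2}.

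\medskip
Let $D=\{\rho<0\}$ be a bounded strictly pseudoconvex domain of $\cc^n$, $n\geq2$, with smooth boundary $bD$ and smooth defining function $\rho$. We put $\delta=-\rho$. For $\zeta\in D$, let $\epsilon_1(\zeta),\ldots,\epsilon_n(\zeta)$ be an orthonormal basis of $\cc^n$ whose last $n-1$ vectors are annihilated by $\partial\rho(\zeta)$. Let $X=\{f=0\}$ meet $D$, where $f$ is holomorphic near $\overline D$ and minimal, that is, $df\ne0$ at the regular points of $X$. Every hypersurface of $\cc^n$ has such an equation; see also Remark \ref{rem2}. We denote by $\mu$ the largest multiplicity of $X$ at a point of $\overline D$.

\begin{theorem}\label{main}
Let $k=2\mu+1$ and $q\in[1,+\infty]$. Let $h$ be a holomorphic function on $X\cap D$ with an extension $\tilde h\in C^\infty(D)$ such that
\begin{enumerate}[(i)]
\item the function
$\displaystyle\Gamma=\sum_{|\alpha|\le k}\delta^{\alpha_1+\frac{\alpha_2+\dots+\alpha_n}2}
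\left|\frac{\partial^{|\alpha|}\tilde h}{\partial\overline{\epsilon_1}^{\alpha_1}\cdots\partial\overline{\epsilon_n}^{\alpha_n}}\right|$
belongs to $L^q(D)$,
\item $\displaystyle\frac{\partial^{|\alpha|}\tilde h}{\partial\overline{\epsilon_1}^{\alpha_1}\cdots\partial\overline{\epsilon_n}^{\alpha_n}}=0$ on $X\cap D$ for $0<|\alpha|\le k-2$.
\end{enumerate}
Then $h$ has a holomorphic extension $H$ to $D$ which belongs to $L^q(D)$ if $q<+\infty$ and to $BMO(D)$ if $q=+\infty$. The norm of $H$ is at most $C\|\Gamma\|_{L^q(D)}$, where $C$ does not depend on $h$ or $\tilde h$.
\end{theorem}

The derivatives at $\zeta$ are taken along the constant vectors $\epsilon_j(\zeta)$.\footnote{Iterating smooth vector fields $\overline{\epsilon_j}$ gives equivalent hypotheses. Each derivative which falls on a coefficient lowers the weight $\alpha_1+(\alpha_2+\dots+\alpha_n)/2$ by at least $1/2$, and turns at most one tangential direction into a normal one. The additional terms thus have lower order and no larger weight.}
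Theorem \ref{main} contains Theorem 1.1 of \cite{AM2}, which asserts that some integer $k$ works. As in that paper, $k$ is determined by the multiplicities of $X$ on $\overline D$; Remark \ref{rem1} compares the values. We need neither the geometric assumptions recalled above nor the hypothesis of \cite{AM2} that $|\rho|^N\tilde h$ vanish at order $k$ on $bD$ for some $N$.

\medskip
The proof in \cite{AM2} parametrizes $X$ in moving coordinates and sorts its sheets in each ball of a Koranyi covering. It builds a current on each ball, glues these into a current $T$ with $fT=1$, and estimates the action of $\db T$ on a reproducing kernel. Our observation is that no current is needed: \emph{the form $\omega=\db\tilde h/f$ is locally bounded, and its size is controlled by $\Gamma$}. This comes from Lemma \ref{onevar}, an estimate for the quotient of a smooth function by a polynomial which is uniform in the position of the roots. Because of this uniformity the sheets of $X$ never have to be examined, and a normal family argument carries the estimate to all Koranyi balls. The extension is then an ordinary integral involving $\tilde h$ and $\omega$.

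Several ingredients are borrowed. Dividing $\db\tilde h$ by $f$ is the classical approach when $X$ is smooth (see \cite{Ama,Cum}). The extension formula is of the type introduced by Berndtsson \cite{Ber} and used in \cite{Maz,AM1,AM2}. Trading $1/P$ for the bounded function $\overline P/P$ at the cost of antiholomorphic derivatives is Mazzilli's idea \cite{Maz}, which we combine with Lagrange's identity for an ordinary differential operator. Uniform Weierstrass preparation appears in \cite{AM1,AM2}, and the use of a Hefer form adapted to the Taylor expansion of $f$ comes from \cite{AM2}. We prove what we need of these. Apart from textbook results, we quote only Forn\ae ss' embedding theorem and the Berndtsson--Andersson reproducing formula.

Section \ref{sec2} is devoted to the quotient $\omega$. The extension operator is constructed in Section \ref{sec3} and estimated in Section \ref{sec4}.

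\section{Construction of the quotient}\label{sec2}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $\rho$, $f$ and $q$, and $A\eqsim B$ if also $B\lesssim A$. The symbol $\db^\alpha$ stands for the antiholomorphic derivative of multi-index $\alpha$. We put
\[d=2\mu-1=k-2 .\]
Hypothesis (ii) says that $\db^\alpha\tilde h=0$ on $X\cap D$ for $0<|\alpha|\le d$, in any linear coordinates.

We will use twice the following fact: if two bounded functions of one complex variable satisfy $\db g_1=g_2$ outside a discrete set, then they do so everywhere in the sense of distributions. Indeed, cutting off a disc of radius $\varepsilon$ produces an error $O(\varepsilon)$.

\subsection{Division in one variable}
Let $\Delta$ be the unit disc of $\cc$.

\begin{lemma}\label{onevar}
Let $P$ be a monic polynomial of degree $m$ with simple roots. Let $g\in C_c^\infty(\Delta)$ be such that $\db^jg$ vanishes at the roots of $P$ for $0\le j<m$. Then, for all $q\in[1,+\infty]$,
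\[\|g/P\|_{L^q(\Delta)}\le C_m\sum_{j=0}^{m+1}\|\db^jg\|_{L^q(\Delta)},\]
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. Set
\[G=\sum_{j=0}^m(-1)^j\,\overline{P^{(m-j)}}\;\db^jg .\]
When $\db$ is applied the sum telescopes, and $\db G=(-1)^m\,\overline P\,\db^{m+1}g$. Each term of $G$ vanishes at the roots of $P$. These are simple, so $G/P$ is bounded, and therefore
\[\db(G/P)=(-1)^m(\overline P/P)\,\db^{m+1}g\]
in the sense of distributions. Having compact support, $G/P$ is the convolution of the right-hand side with $1/(\pi\lambda)$. Young's inequality gives $\|G/P\|_{L^q}\le4\|\db^{m+1}g\|_{L^q}$.

The term $j=0$ of $G/P$ is $m!\,g/P$. For $j\ge1$ we have $P^{(m-j)}/P=(m-j)!\sum_R1/R$, where $R$ runs over the monic divisors of $P$ of degree $m-j$. Hence
\[m!\,\|g/P\|_{L^q}\le4\|\db^{m+1}g\|_{L^q}+\sum_{j=1}^m(m-j)!\sum_{\deg R=m-j}\|\db^jg/R\|_{L^q}.\]
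The induction hypothesis applies to $R$ and $\db^jg$, and involves derivatives of $g$ of order at most $j+(m-j+1)=m+1$.
\end{proof}

\subsection{Local division}
Let $\bb$ be the unit ball of $\cc^n$. For $C_0\geq1$, let $\mathcal F(C_0)$ be the set of holomorphic functions $\phi$ on $\bb$ such that $|\phi|\le C_0$ and $\max_{|\alpha|\le d}|\partial^\alpha\phi(0)|\ge1/C_0$.

\begin{lemma}\label{local}
There exist $r\in(0,\frac12)$ and $C>0$, depending only on $n$, $d$ and $C_0$, with the following property. If $\phi\in\mathcal F(C_0)$ is minimal, and if $g\in C^\infty(\overline\bb)$ satisfies $\db^\alpha g=0$ on $\{\phi=0\}$ for $|\alpha|<d$, then for all $q\in[1,+\infty]$
\[\|g/\phi\|_{L^q(r\bb)}\le C\sum_{|\alpha|\le d+1}\|\db^\alpha g\|_{L^q(\bb)} .\]
\end{lemma}

\begin{proof}
By Montel's theorem $\mathcal F(C_0)$ is compact. It thus suffices to find $r$ and $C$ which work for the minimal functions $\phi$ close to a given $\phi_0\in\mathcal F(C_0)$.

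Choose unitary coordinates $w=(w',w_n)$ in which $\phi_0(0,\cdot)$ vanishes at $0$ to an order $m$ with $0\le m\le d$. Choose $r_1<\frac12$ such that it has no other zero in $|w_n|\le r_1$. By continuity and Rouch\'e's theorem there are $c>0$ and $r_2<\frac12$ such that, for $\phi$ close to $\phi_0$ and $|w'|<r_2$, the function $\phi(w',\cdot)$ has modulus at least $c$ on $|w_n|=r_1$ and has exactly $m$ zeros in $|w_n|<r_1$. Let $P_{w'}$ be the monic polynomial with these zeros. The maximum principle, applied to $P_{w'}/\phi(w',\cdot)$, gives
\[|P_{w'}(w_n)|\le c^{-1}|\phi(w',w_n)|\qquad\text{for }|w_n|\le r_1 .\]

If $\phi$ is minimal, a multiple zero of $\phi(w',\cdot)$ is either a singular point of $\{\phi=0\}$ or a critical point of the projection of its regular part on $\cc^{n-1}$. The singular set has dimension at most $n-2$, so by Sard's theorem $P_{w'}$ has simple roots for almost every $w'$. Fix a cutoff function $\chi(w_n)$ supported in $|w_n|<r_1$ and equal to $1$ on $|w_n|\le r_1/2$. Apply Lemma \ref{onevar} to $P_{w'}$ and $\chi\,g(w',\cdot)$, and take the $L^q$ norm with respect to $w'$. This proves the estimate with $r=\min(r_1/2,r_2)$.
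\end{proof}

\subsection{Koranyi balls}
For a $(1,0)$-form $s=\sum s_jd\zeta_j$ and $y\in\cc^n$ we put $\langle s,y\rangle=\sum s_jy_j$. To each $\zeta\in D$ we attach the Hermitian norm
\[|y|_\zeta^2=\frac{|y|^2}{\delta(\zeta)}+\frac{|\langle\partial\rho(\zeta),y\rangle|^2}{\delta(\zeta)^2}\]
and the balls $B(\zeta,r)=\{\xi:|\xi-\zeta|_\zeta<r\}$. The induced norms on forms are also denoted by $|\cdot|_\zeta$. We have
\begin{equation}\label{norms}
\delta^{-1/2}|y|\le|y|_\zeta\lesssim\delta^{-1}|y|,\qquad |d\zeta_j|_\zeta\le\delta^{1/2},\qquad|\partial\rho|_\zeta\le\delta .
\end{equation}
The vectors $\delta\epsilon_1,\delta^{1/2}\epsilon_2,\dots,\delta^{1/2}\epsilon_n$ are orthogonal for $|\cdot|_\zeta$ and have length $\eqsim1$. Hence $B(\zeta,1)$ has volume $\eqsim\delta(\zeta)^{n+1}$. Moreover, if $A_\zeta$ is any linear map such that $|A_\zeta w|_\zeta=|w|$ for all $w$, then
\[\Gamma(\zeta)\eqsim\sum_{|\alpha|\le k}\Big|\db_w^\alpha\,\tilde h(\zeta+A_\zeta w)\big|_{w=0}\Big| .\]
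Replacing $\rho$ by another defining function changes $|\cdot|_\zeta$ into a uniformly equivalent norm. So Theorem \ref{main} does not depend on the choice of $\rho$.

If $|\xi-\zeta|_\zeta\le c_0$ with $c_0$ small, Taylor's formula and \eqref{norms} give $|\rho(\xi)-\rho(\zeta)|\lesssim c_0\delta(\zeta)$ and $|\partial\rho(\xi)-\partial\rho(\zeta)|\lesssim c_0\delta(\zeta)^{1/2}$. We can therefore fix $c_0\in(0,1)$ such that $B(\zeta,c_0)$ is relatively compact in $D$ and
\begin{equation}\label{slow}
\delta(\xi)\eqsim\delta(\zeta),\qquad|\cdot|_\xi\eqsim|\cdot|_\zeta\qquad\text{for }\xi\in B(\zeta,c_0).
\end{equation}

All the information we need about $X$ is carried by one function, which measures the size of $f$ on these balls. We set
\[T_\zeta(y)=\sum_{|\alpha|\le d}\frac{\partial^\alpha f(\zeta)}{\alpha!}\,y^\alpha,\qquad M(\zeta)=\max_{|y|_\zeta\le1}|T_\zeta(y)| .\]

\begin{lemma}\label{size}
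For all $\zeta\in D$ we have
\begin{equation}\label{lower}
M(\zeta)\gtrsim\delta(\zeta)^{(d+1)/2}.
\end{equation}
Moreover $|f|\lesssim M(\zeta)$ on $B(\zeta,c_0)$, and $M\lesssim M(\zeta)$ on $B(\zeta,c_0/2)$.
\end{lemma}

\begin{proof}
By compactness, $\max_{|\alpha|\le\mu}|\partial^\alpha f|\gtrsim1$ on $\overline D$. Since $\mu\le d$ and $\{|y|_\zeta\le1\}$ contains a Euclidean ball of radius $\eqsim\delta(\zeta)$, Cauchy's inequalities give $M\gtrsim\delta^\mu$. This is \eqref{lower}. For $|y|_\zeta<c_0$ we deduce
\[|f(\zeta+y)-T_\zeta(y)|\lesssim|y|^{d+1}\le\delta(\zeta)^{(d+1)/2}\lesssim M(\zeta),\]
which proves the second assertion. If $\xi\in B(\zeta,c_0/2)$, then by \eqref{slow} a ball $B(\xi,c)$ with $c\eqsim1$ lies in $B(\zeta,c_0)$. Cauchy's inequalities on this ball give $M(\xi)\lesssim M(\zeta)$.
\end{proof}

\subsection{The global quotient}
From now on $h$ and $\tilde h$ are as in Theorem \ref{main}. Let $F$ be any holomorphic extension of $h$ to $D$, given by Cartan's theorem B. No bound on $F$ will be needed. On $D\setminus X$ we set
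\[u=\frac{\tilde h-F}f,\qquad\omega=\frac{\db\tilde h}f,\qquad\Theta(\zeta)=|\tilde h(\zeta)|+M(\zeta)\,|\omega(\zeta)|_\zeta .\]

\begin{proposition}\label{quotient}
The function $u$ and the form $\omega$ are locally bounded in $D$, and $\db u=\omega$ in $D$ in the sense of distributions. Moreover $\|\Theta\|_{L^q(D)}\lesssim\|\Gamma\|_{L^q(D)}$.
\end{proposition}

\begin{proof}
Fix $\zeta\in D$ and put $\Phi(w)=\zeta+c_0A_\zeta w$ and $\phi=f\circ\Phi/M(\zeta)$. By Lemma \ref{size}, $|\phi|\lesssim1$ on $\bb$. The Taylor polynomial of degree $d$ of $\phi$ at $0$ has maximum modulus $1$ on $|w|\le1/c_0$. Hence $\phi\in\mathcal F(C_0)$ with $C_0$ independent of $\zeta$, and $\phi$ is minimal. By hypothesis (ii), Lemma \ref{local} applies to
\[g=(\tilde h-F)\circ\Phi\qquad\text{and to}\qquad g=\partial(\tilde h\circ\Phi)/\partial\overline w_j,\quad j=1,\dots,n.\]

Used with the exponent $+\infty$, it shows that $u$ and $\omega$ are bounded near $\zeta$. The equality $\db u=\omega$ holds outside $X$, and $X$ is discrete in almost every complex line parallel to a coordinate axis. By Fubini's theorem the equality holds in $D$.

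Now use Lemma \ref{local} with the exponent $q$ for the functions $\partial(\tilde h\circ\Phi)/\partial\overline w_j$. It involves derivatives of $\tilde h$ of order at most $d+2=k$. With \eqref{slow} and Lemma \ref{size} we obtain
\[\|\Theta\|_{L^q(B(\zeta,rc_0))}\lesssim\|\Gamma\|_{L^q(B(\zeta,c_0))}.\]
This settles the case $q=+\infty$. If $q<+\infty$, raise both sides to the power $q$ and integrate in $\zeta$ against $\delta(\zeta)^{-n-1}dV(\zeta)$. By \eqref{slow}, for each $\xi\in D$ the sets $\{\zeta:\xi\in B(\zeta,rc_0)\}$ and $\{\zeta:\xi\in B(\zeta,c_0)\}$ both have mass $\eqsim1$ for this measure. Fubini's theorem concludes the proof.
\end{proof}

\section{Construction of the extension operator}\label{sec3}

We will use Hefer's lemma in the following form. If $U$ is pseudoconvex and $G$ is holomorphic on $U\times U$, then $G(\zeta,z)=G(\zeta,\zeta)+\sum_jG_j(\zeta,z)(z_j-\zeta_j)$ with $G_j$ holomorphic on $U\times U$.

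\subsection{The Berndtsson--Andersson kernel}
By Forn\ae ss' embedding theorem \cite{For}, there are a neighborhood $U$ of $\overline D$, a holomorphic embedding $\psi:U\to\cc^{n'}$ and a smoothly bounded strongly convex domain $W\subset\cc^{n'}$ such that $\psi(D)\subset W$, $\psi(U\setminus\overline D)\cap\overline W=\emptyset$, and $\psi(U)$ meets $bW$ transversally. We may assume that $U$ is pseudoconvex and that $f$ is holomorphic on $U$. Let $\sigma$ be a defining function of $W$ with positive definite real Hessian on $\overline W$. From now on we take $\rho=\sigma\circ\psi$.

Write $\psi(z)-\psi(\zeta)=\sum_j\psi_j(\zeta,z)(z_j-\zeta_j)$ by Hefer's lemma, and set
\[s(\zeta,z)=\sum_j\big\langle\partial\sigma(\psi(\zeta)),\psi_j(\zeta,z)\big\rangle\,d\zeta_j,\qquad v(\zeta,z)=\delta(\zeta)+\langle s(\zeta,z),\zeta-z\rangle .\]
The form $s$ is smooth and holomorphic in $z\in U$. We have $\psi_j(\zeta,\zeta)=\partial\psi/\partial\zeta_j$ and $v=\delta(\zeta)+\langle\partial\sigma(\psi(\zeta)),\psi(\zeta)-\psi(z)\rangle$. The chain rule and the convexity of $\sigma$ thus give, for some $c>0$ and all $\zeta,z\in\overline D$,
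\begin{equation}\label{support}
s(\zeta,\zeta)=\partial\rho(\zeta),\qquad2\re v(\zeta,z)\ge\delta(\zeta)+\delta(z)+c|\zeta-z|^2 .
\end{equation}

The following formula is due to Berndtsson and Andersson \cite{BA}; see also \cite[Proposition 3.1]{And1}.

\begin{theorem}\label{BA}
Let $\Omega=\{\delta>0\}$ be a bounded domain with smooth defining function $-\delta$, and let $z\in\Omega$. Let $s$ be a smooth $(1,0)$-form on $\overline\Omega$ such that $v=\delta+\langle s,\zeta-z\rangle$ has positive real part on $\overline\Omega$. Then, for every integer $N>n$ and every function $F$ holomorphic near $\overline\Omega$,
\[F(z)=c_N\int_\Omega F\,\Big(\frac\delta v\Big)^{N+n}\Big(\db\frac s\delta\Big)^n,\]
where $c_N$ depends only on $n$ and $N$.
\end{theorem}

\subsection{The extension operator}

\begin{lemma}\label{hefer}
There is a form $b=\sum b_j(\zeta,z)d\zeta_j$, holomorphic on $U\times U$, such that $\langle b,\zeta-z\rangle=f(\zeta)-f(z)$ and
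\[|b(\zeta,z)|_\zeta\lesssim M(\zeta)\,(1+|z-\zeta|_\zeta)^d\]
for $\zeta\in D$ and $z$ in a fixed neighborhood of $\overline D$.
\end{lemma}

\begin{proof}
Applying Hefer's lemma $d+1$ times, we write $f(z)$ as a polynomial of degree at most $d$ in $z-\zeta$, with coefficients holomorphic in $\zeta$, plus a remainder $\sum_{|\alpha|=d+1}R_\alpha(\zeta,z)(z-\zeta)^\alpha$ with $R_\alpha$ holomorphic. The polynomial can only be $T_\zeta(z-\zeta)$. The remainder can be written $\langle b',z-\zeta\rangle$, where $b'$ is holomorphic and $b'=O(|z-\zeta|^d)$. Put
\[b=\sum_j\Big(\int_0^1\frac{\partial T_\zeta}{\partial y_j}\big(\theta(z-\zeta)\big)\,d\theta\Big)d\zeta_j+b' .\]
Then $\langle b,z-\zeta\rangle=f(z)-f(\zeta)$. The polynomial $T_\zeta\circ A_\zeta$ has degree at most $d$ and is bounded by $M(\zeta)$ on $\bb$, so its gradient at $w$ is $\lesssim M(\zeta)(1+|w|)^d$. This bounds the first term. For the second, \eqref{norms} and \eqref{lower} give
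\[|b'|_\zeta\lesssim\delta^{1/2}|z-\zeta|^d\le\delta^{(d+1)/2}|z-\zeta|_\zeta^d\lesssim M(\zeta)|z-\zeta|_\zeta^d.\qedhere\]
\end{proof}

Let $N=n+d+2$, $\gamma=s/\delta(\zeta)$ and $t=v/\delta(\zeta)=1+\langle\gamma,\zeta-z\rangle$. With $\db$ acting on $\zeta$, we define two kernels, both holomorphic in $z$:
\[K=c_N\,t^{-N-n}(\db\gamma)^n,\qquad L=\frac{n\,c_N}{N+n-1}\,t^{1-N-n}\,b\wedge(\db\gamma)^{n-1}.\]
They are related by
\begin{equation}\label{KL}
\db L=(f(z)-f(\zeta))\,K .
\end{equation}
Indeed, $b\wedge(\db\gamma)^n=0$ for degree reasons. Contraction with $\sum(\zeta_j-z_j)\partial/\partial\zeta_j$ sends $b$ to $f(\zeta)-f(z)$ and $\db\gamma$ to $-\db t$. Hence $(f(\zeta)-f(z))(\db\gamma)^n=n\,\db t\wedge b\wedge(\db\gamma)^{n-1}$, and \eqref{KL} follows.

\begin{proposition}\label{extension}
The function
\[H(z)=\int_D\tilde h\,K(\cdot,z)-\int_D\omega\wedge L(\cdot,z)\]
is holomorphic on $D$ and equals $h$ on $X\cap D$.
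\end{proposition}

\begin{proof}
Since
\begin{equation}\label{gamma}
\db\gamma=\delta^{-2}\big(\delta\,\db s+\db\rho\wedge s\big),
\end{equation}
each of $K$ and $L$ is the product of $\delta^{d+2}$, a negative power of $v$, and a form smooth up to the boundary. By \eqref{norms} and \eqref{lower}, $|\omega|\lesssim\delta^{-1}M^{-1}\Theta\lesssim\delta^{-d-2}\Theta$. So both integrands are dominated by a multiple of $\Theta\in L^1(D)$, locally uniformly in $z$, and $H$ is holomorphic.

Fix $z\in X\cap D$ and let $\varepsilon<\delta(z)/2$ be small and positive. Define $K_\varepsilon$ and $L_\varepsilon$ on $\{\delta>\varepsilon\}$ as above, with the same $s$ and $b$ but with $\delta-\varepsilon$ in place of $\delta$, and extend them by $0$. Then $v$ is replaced by $v-\varepsilon$, whose real part is at least $\delta(z)/4$ on $\{\delta\geq\varepsilon\}$ by \eqref{support}. Thus $K_\varepsilon$ and $L_\varepsilon$ are of class $C^1$, have compact support in $D$, and satisfy \eqref{KL}. Proposition \ref{quotient}, the equality $f(z)=0$ and Theorem \ref{BA} give
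\[\int_D\omega\wedge L_\varepsilon=-\int_Du\,\db L_\varepsilon=\int_Duf\,K_\varepsilon=\int_D(\tilde h-F)K_\varepsilon=\int_D\tilde h\,K_\varepsilon-h(z).\]
As $\varepsilon\to0$, the kernels converge pointwise to $K$ and $L$, and they remain bounded by $C_z\delta^{d+2}$. By dominated convergence, $H(z)=h(z)$.
\end{proof}

\section{Estimates of the extension operator}\label{sec4}

\subsection{Estimates of the kernels}
For $\zeta,z\in D$ we set
\[\tau(\zeta,z)=\delta(\zeta)+\delta(z)+|\zeta-z|^2+|\langle\partial\rho(\zeta),\zeta-z\rangle| .\]
Since $\partial\rho$ is Lipschitz, $\tau(\zeta,z)\eqsim\tau(z,\zeta)$. By \eqref{support} we have $v=\delta(\zeta)+\langle\partial\rho(\zeta),\zeta-z\rangle+O(|\zeta-z|^2)$, and so $|v|\gtrsim\tau$. In particular $1+|z-\zeta|_\zeta\lesssim|t|$.

\begin{lemma}\label{pointwise}
For all $z\in D$,
\[|H(z)|\lesssim\int_D\frac{\delta(\zeta)\,\Theta(\zeta)}{\tau(\zeta,z)^{n+2}}\,dV(\zeta),\qquad|dH(z)|\lesssim\int_D\frac{\delta(\zeta)\,\Theta(\zeta)}{\tau(\zeta,z)^{n+3}}\,dV(\zeta).\]
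\end{lemma}

\begin{proof}
Fix $\zeta,z\in D$, and write $\delta$, $v$, $t$ for the values at $(\zeta,z)$. Let $|z'-z|\le c|v|$, where $c$ is a small constant. Then $z'$ stays in a small neighborhood of $\overline D$. Since $v$ is Lipschitz, and by \eqref{norms},
\[|t(\zeta,z')|\ge|t|/2,\qquad1+|z'-\zeta|_\zeta\lesssim|t| .\]
We have $s(\zeta,z')=\partial\rho(\zeta)+O(|z'-\zeta|)$, so \eqref{norms} gives $|s(\zeta,z')|_\zeta\lesssim\delta|t|$. It also gives $|\db s|_\zeta\lesssim\delta$ and $|\db\rho|_\zeta\lesssim\delta$. By \eqref{gamma}, $|\db\gamma(\zeta,z')|_\zeta\lesssim|t|$. With Lemma \ref{hefer} we get
\[|K(\zeta,z')|_\zeta\lesssim|t|^{-N},\qquad|L(\zeta,z')|_\zeta\lesssim M(\zeta)|t|^{d-N}=M(\zeta)|t|^{-n-2}.\]
An $(n,n)$-form of norm $1$ for $|\cdot|_\zeta$ has density $\eqsim\delta^{-n-1}$. Hence the density of $\tilde hK-\omega\wedge L$ at $(\zeta,z')$ is
\[\lesssim\Theta(\zeta)\,|t|^{-n-2}\delta^{-n-1}=\Theta(\zeta)\,\delta\,|v|^{-n-2}.\]
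Taking $z'=z$ gives the first estimate. The density is holomorphic in $z'$, so Cauchy's inequalities on the ball $|z'-z|\le c|v|$ give the second.
\end{proof}

The rest of the argument is standard. For $a>-1$ and $\beta>0$ we have
\begin{equation}\label{FR}
\int_D\frac{\delta(\zeta)^a}{\tau(\zeta,z)^{n+1+a+\beta}}\,dV(\zeta)\le C_{a,\beta}\,\delta(z)^{-\beta}.
\end{equation}
To see this, note that the integral of $\delta^a$ over $\{\zeta:\tau(\zeta,z)\le R\}$ is $O(R^{n+1+a})$. This is clear when $R$ is bounded below. For small $R$ the set is empty unless $z$ is near $bD$. In that case we take as coordinates $\delta(\zeta)$, $\im\langle\partial\rho(z),\zeta-z\rangle$ and the complex tangential components of $\zeta-z$ at $z$. On our set the first two are $O(R)$ and the other $2n-2$ real coordinates are $O(R^{1/2})$. Since $\tau\ge\delta(z)$, summing over $R=2^j\delta(z)$, $j\geq0$, proves \eqref{FR}.

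\subsection{BMO extension}
The norm of $BMO(D)$ is the $L^1$ norm plus the supremum of the mean oscillations on the sets $Q\cap D$, where $Q$ is a Euclidean ball centered in $D$.

\begin{proof}[Proof of Theorem \ref{main} for $q=+\infty$]
We may assume that $\Gamma\le1$, so that $\Theta\lesssim1$ by Proposition \ref{quotient}. Lemma \ref{pointwise} and \eqref{FR} give
\[|H|\lesssim\delta^{-1/2},\qquad|dH|\lesssim\delta^{-1}.\]
The first bound controls the $L^1$ norm, and hence the mean oscillation on large balls. Let $Q$ have center $z_0$ and small radius $r$. Let $e$ be a large fixed multiple of the inner unit normal at the boundary point closest to $z_0$, or $e=0$ if $z_0$ is far from $bD$. Then $\delta(z+\theta e)\gtrsim\delta(z)+\theta$ for $z\in Q\cap D$ and $0\le\theta\le r$, and $\delta\gtrsim r$ on $Q+re$. Integrating $dH$ from $z$ to $z+re$, and then to $z_0+re$, we find
\[|H(z)-H(z_0+re)|\lesssim1+\log\big(1+r/\delta(z)\big).\]
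The mean of the right-hand side over $Q\cap D$ is bounded uniformly in $Q$.
\end{proof}

\subsection{$L^q$ extension}

\begin{proof}[Proof of Theorem \ref{main} for $q<+\infty$]
Put $\eta=1-1/q\in[0,1)$. If $q>1$, then \eqref{FR} gives $\int_D\delta^{1-1/q}\tau^{-n-2}dV(\zeta)\lesssim\delta(z)^{-1/q}$. By Lemma \ref{pointwise} and H\"older's inequality,
\[|H(z)|^q\lesssim\delta(z)^{-\eta}\int_D\frac{\delta(\zeta)^{1+\eta}\,\Theta(\zeta)^q}{\tau(\zeta,z)^{n+2}}\,dV(\zeta).\]
For $q=1$ this is Lemma \ref{pointwise} itself. Exchanging $\zeta$ and $z$ in \eqref{FR}, we have $\int_D\delta(z)^{-\eta}\tau^{-n-2}dV(z)\lesssim\delta(\zeta)^{-1-\eta}$. Integration in $z$ and Proposition \ref{quotient} therefore give
\[\|H\|_{L^q(D)}\lesssim\|\Theta\|_{L^q(D)}\lesssim\|\Gamma\|_{L^q(D)}.\qedhere\]
\end{proof}

\begin{remark}\label{rem1}
The value of $d$ was used only through \eqref{lower}. Suppose that, at each $p\in bD$, the restriction of $f$ to the complex tangent plane of $bD$ vanishes to order at most $\mu$. This is the case under the geometric assumptions of \cite{AM2}. Then the choice $d=\mu$ gives $M\gtrsim\delta^{\mu/2}$, so Theorem \ref{main} holds with $k=\mu+2$. Theorem 1.1 of \cite{AM2} does not specify $k$, and the estimates in its proof involve $\mu+1$ derivatives, one fewer than ours. The smooth extensions constructed in Section 4 of \cite{AM2} satisfy (i) and (ii) for every $k$, so the applications given there are unaffected.
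\end{remark}

\begin{remark}\label{rem2}
A global minimal equation is not necessary. Any hypersurface defined near $\overline D$ is the zero set of a minimal section $f$ of a line bundle $E$. By Cartan's theorems there are finitely many holomorphic sections $a_i$ of $E$ and $a_i^*$ of $E^*$ with $\sum a_ia_i^*=1$ near $\overline D$. Then $f_i=a_i^*f$, $u_i=a_iu$ and $\omega_i=a_i\omega$ are scalar, and $\sum f_iu_i=\tilde h-F$. Let $M_i$ and $L_i$ be associated with $f_i$ as above, and let $M=\sum M_i$. Near each point one of the $f_i$ is a minimal equation of $X$, so \eqref{lower} holds. In a local trivialization $|f_i|\lesssim|f|$, so by Cauchy's inequalities $M$ is dominated by the function attached to $f$. Hence Proposition \ref{quotient} holds for each pair $(u_i,\omega_i)$, and the proof applies to $H=\int\tilde hK-\sum_i\int\omega_i\wedge L_i$.
\end{remark}

\end{document}
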